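# A short proof of the limit theorem for power variations of processes controlled by fractional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Wang determined the fluctuations of the $p$-variation of a process controlled by a fractional Brownian motion with Hurst index $H\le 1/2$. The answer changes at $H=1/4$. We give a short proof that treats the three regimes together and assumes no limit theorem or moment estimate for weighted sums. A trapezoidal expansion reduces the problem to one linear functional. Self-similarity reduces that functional to the three weights $1,x,x^2$, and Gaussian regression handles these. The proof also enlarges the range of the theorem to all $p\ge2$ and all controlled processes of order $\ell\ge4$.

## 1. The theorem

Let $x$ be a fractional Brownian motion (fBm) on $[0,1]$ with Hurst index $H\in(0,1/2]$, defined on $(\Omega,\mathcal F,\mathbb P)$. A tuple $(y,y',\dots,y^{(\ell-1)})$ of continuous processes is *controlled by $x$ to order $\ell$* if, for every $\alpha\in(0,H)$,

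$$
y^{(i)}_t=\sum_{j=0}^{\ell-1-i}y_s^{(i+j)}\frac{(x_t-x_s)^j}{j!}+O\big((t-s)^{(\ell-i)\alpha}\big),\qquad 0\le i<\ell . \tag{1}
$$

The implied constant is an almost surely finite random variable, uniform in $0\le s<t\le1$. This is the definition in [LW], except that we do not require the initial values to vanish. No adaptedness or integrability is assumed.

Let $N$ be standard normal, and put

$$
\phi(v)=|v|^p,\qquad c_p=\mathbb E|N|^p,\qquad f=\phi-c_p .
$$

Recall that $c_{p+2}=(p+1)c_p$. Write $f=\sum_{q\ge2}f_q\mathrm{He}_q$ in monic Hermite polynomials, and set

$$
\rho(r)=\tfrac12\big(|r+1|^{2H}-2|r|^{2H}+|r-1|^{2H}\big),\qquad 
\sigma^2=\sum_{q\ge2}q!\,f_q^2\sum_{k\in\mathbb Z}\rho(k)^q .
$$

With $t_k=k/n$, define for $t\in[0,1]$

$$
U^n_t=n^{pH-1}\sum_{0\le t_k<t}|y_{t_{k+1}}-y_{t_k}|^p-c_p\int_0^t\phi(y'_u)\,du,
$$

$$
D_t=-\frac{c_p}{8}\int_0^t\phi''(y'_u)(y''_u)^2\,du+\frac{(p-2)c_p}{24}\int_0^t\phi'(y'_u)\,y'''_u\,du .
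$$

Let $W$ be a Brownian motion independent of $\mathcal F$, on an extension of the space. We write $A_n\Rightarrow A$ for *stable convergence*: $(A_n,Z)\to(A,Z)$ in law for every $\mathcal F$-measurable random vector $Z$. For indexed families, this means joint stable convergence of every finite subfamily. In particular, the convergence is joint with $x$.

**Theorem.** *Let $p\ge2$, and let $(y,\dots,y^{(\ell-1)})$ be controlled by $x$ to order $\ell\ge4$.*

1. *If $1/4<H\le1/2$, then $\big(n^{1/2}U^n_t\big)_t\Rightarrow\big(\sigma\int_0^t\phi(y'_u)\,dW_u\big)_t$.*
2. *If $H=1/4$, then $\big(n^{1/2}U^n_t\big)_t\Rightarrow\big(\sigma\int_0^t\phi(y'_u)\,dW_u+D_t\big)_t$.*
3. *If $H<1/4$, then $n^{2H}U_t^n\to D_t$ in probability for every $t$.*

### Previous results

The case $y=x$ is the Breuer–Major theorem [BM]. Corcuera, Nualart and Woerner [CNW] treated Young integrals against $x$. For sums with weights $g(x_{t_k})$, the transition at $H=1/4$ was analysed in [No, NR, NNT, NN]. Liu and Tindel [LT] extended these weighted limit theorems to controlled weights.

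The theorem above is due to Liu and Wang [LW, Theorems 1.1 and 4.2], under stronger hypotheses:

| | Liu–Wang | This paper |
|---|---|---|
| $H>1/4$ | $p\in\{2\}\cup[3,\infty)$, $\ell\ge4$ | $p\ge2$, $\ell\ge4$ |
| $H\le1/4$ | $p\in\{2,4\}\cup[5,\infty)$, $\ell\ge6$ | $p\ge2$, $\ell\ge4$ |

Theirs is the only earlier proof I know. It expands $\phi$ to order about $p$ and studies six families of terms and a remainder. It imports the weighted limit theorems of [LT] for Hermite ranks one and two, together with moment bounds proved there by Malliavin calculus. It also needs a separate, lengthy analysis of Riemann sums of controlled processes. Liu [Li] later found the exact asymptotics of those Riemann sums.

### What is new

Apart from the weaker hypotheses, the contribution is the proof. It rests on three simplifications.

* **One functional.** We weight each increment by the average of $\phi(y')$ at its two endpoints. The odd term of the Taylor expansion then cancels. We include the Riemann-sum error in the same functional, so it needs no theory of its own.
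* **One Gaussian inequality.** After regression on the current increment, every Gaussian estimate follows from Lemma 1. Its proof only uses that symmetrising a tensor does not increase its norm. There are no cross-contractions to estimate.
* **Exact scaling.** The functional is self-similar. All local bounds therefore follow from the boundedness of three sequences of random variables.

Several ideas are borrowed. The reduction of controlled weights to monomials by sewing is from [LT], building on [Gu], and we carry it out by an induction in the style of Davie [Da]. Freezing weights on large blocks is as in [CNW]. Trapezoidal weights are known to remove the drift of odd-power variations; see [NZ]. Lemma 1 is an elementary $L^2$ case of the Meyer-type bounds used in [NN, NZ]. Only the classical facts in Section 2 are used without proof.

## 2. Notation and classical facts

Write $\|\cdot\|$ for the $L^2(\Omega)$ norm. The letters $I,J$ denote intervals $[s,t)\subset[0,1)$. Constants $C$ are deterministic and independent of $n$. Put

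$$
\xi_k=n^H(x_{t_{k+1}}-x_{t_k}),\qquad \kappa=\min(\tfrac12,2H),\qquad a=\sigma\,\mathbf 1_{\{H\ge1/4\}},\qquad b=\frac{pc_p}{8}\,\mathbf 1_{\{H\le1/4\}} .
$$

**Stable convergence.** If $A_n\Rightarrow A$ and $Z_n\to Z$ in probability on $\Omega$, then $(A_n,Z_n)\Rightarrow(A,Z)$. Stable convergence to an $\mathcal F$-measurable limit is convergence in probability. We also use the usual approximation principle, which is [Bi, Theorem 3.2] applied to $(A_n,Z)$:

> **(A)** Suppose that $A_n^m\Rightarrow A^m$ for each $m$, that $A^m\to A$ in probability, and that $\lim_m\limsup_n\mathbb P(|A_n-A_n^m|>\varepsilon)=0$ for all $\varepsilon>0$. Then $A_n\Rightarrow A$.

The last hypothesis can be checked one coordinate at a time, so (A) yields joint convergence. For an $\mathcal F$-measurable process $g$ with bounded paths, $\int g\,dW$ is conditionally Gaussian with variance $\int g^2$. Hence almost sure uniform convergence of integrands implies convergence in probability of the integrals.

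**The unweighted Breuer–Major theorem** ([BM]; in this joint form, [CNW, Theorem 3]). For $p>0$ and $H<3/4$, the finite-dimensional laws of $\big(x_t,\ n^{-1/2}\sum_{t_k<t}f(\xi_k)\big)_t$ converge to those of $(x_t,\sigma W_t)_t$.

This convergence is stable. Indeed, the sums are functions of $x$, so a bounded test variable may be replaced by its conditional expectation given $x$. That in turn is an $L^1$ limit of bounded continuous functions of finitely many $x_t$. Since $\kappa<1/2$ exactly when $H<1/4$, we obtain, jointly in $I$,

$$
S_n(I):=n^{\kappa-1}\sum_{t_k\in I}f(\xi_k)\ \Rightarrow\ a\int_I dW . \tag{2}
$$

**Multiple integrals** [NP, Section 2.7]. Let $\mathcal H$ be the closed linear span of $x$ in $L^2(\Omega)$. The multiple integrals $\mathcal I_q:\mathcal H^{\otimes q}\to L^2(\Omega)$ are linear, and different orders are orthogonal. If $\tilde v$ is the symmetrisation of $v$, then

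$$
\|\mathcal I_q(v)\|^2=q!\,|\tilde v|^2\le q!\,|v|^2 .
$$

If $\eta\in\mathcal H$ has norm one and $v\in(\eta^\perp)^{\otimes i}$, all contractions in the product formula vanish, so

$$
\mathcal I_i(v)\,\mathrm{He}_q(\eta)=\mathcal I_{i+q}(v\otimes\eta^{\otimes q}). \tag{3}
$$

## 3. A Gaussian inequality

**Lemma 1.** *Let $0<h\le1/n$ and $\eta_k=h^{-H}(x_{t_k+h}-x_{t_k})$ for $0\le k<n$. Let $F\in C^2(\mathbb R)$ satisfy $\mathbb EF(N)=0$, with $F''$ of polynomial growth. For each $k$, let $Y_k$ be a polynomial of degree at most two in elements of $\mathcal H$ orthogonal to $\eta_k$. Then*

$$
\Big\|\sum_kY_kF(\eta_k)\Big\|\le C\sqrt n\,\max_k\|Y_k\|,
$$

*where $C$ depends only on $F$ and $H$.*

*Proof.* We have $\rho_{kl}:=\mathbb E[\eta_k\eta_l]=\rho(|k-l|/(nh))$. Taylor's formula gives $|\rho(r)|\le H(1-2H)(r-1)^{2H-2}$ for $r\ge2$. As $nh\le1$ and $H\le1/2$, it follows that $\sum_l|\rho_{kl}|\le C$.

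Write $Y_k=\sum_{i=0}^2\mathcal I_i(v_{k,i})$ with symmetric $v_{k,i}\in(\eta_k^\perp)^{\otimes i}$, so that $|v_{k,i}|\le\|Y_k\|$. Expand $F=\sum_{q\ge1}F_q\mathrm{He}_q$. This expansion may be multiplied termwise by $\mathcal I_i(v_{k,i})$ in $L^2$, because that variable is independent of $\eta_k$. For each $i$, (3) gives

$$
\begin{aligned}
\Big\|\sum_k\mathcal I_i(v_{k,i})F(\eta_k)\Big\|^2
&\le\sum_{q\ge1}F_q^2\,(q+i)!\,\Big|\sum_k v_{k,i}\otimes\eta_k^{\otimes q}\Big|^2\\
&=\sum_{q\ge1}F_q^2\,(q+i)!\sum_{k,l}\langle v_{k,i},v_{l,i}\rangle\rho_{kl}^q
\ \le\ Cn\max_k\|Y_k\|^2\sum_{q\ge1}(q+2)!\,F_q^2 .
\end{aligned}
$$

Since $(q+2)(q+1)=q(q-1)+4q+2$, the last series equals $\mathbb E[F''(N)^2+4F'(N)^2+2F(N)^2]$, which is finite. ∎

## 4. Quadratic weights

The whole proof concerns the following functional of a continuous process $g$:

$$
\Lambda_n(I,g)=n^{\kappa}\sum_{t_k\in I}\Big(\frac{g_{t_k}+g_{t_{k+1}}}{2n}\,|\xi_k|^p-c_p\int_{t_k}^{t_{k+1}}g_u\,du\Big).
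$$

It is additive in $I$ and pathwise linear in $g$.

**Proposition 2.** *Let $P$ be a deterministic polynomial of degree at most two, so that $P''$ is a constant. Then $\sup_n\|\Lambda_n(I,P(x))\|<\infty$ and, jointly in $(I,P)$,*

$$
\Lambda_n(I,P(x))\ \Rightarrow\ a\int_IP(x_u)\,dW_u+bP''|I| .
$$

*Proof.* All sums over $k$ are restricted to $t_k\in I$.

**Step 1: removing the integral.** Fix $0<h\le1/n$, and let $\eta_k$ be as in Lemma 1. Decompose the midpoint as

$$
\tfrac12(x_{t_k}+x_{t_k+h})=X_k+d_k\eta_k,\qquad X_k\perp\eta_k .
$$

The numbers $h^Hd_k=\frac12\big((t_k+h)^{2H}-t_k^{2H}\big)$ are nonnegative and sum to at most $1/2$. Since $P$ is quadratic,

$$
P(x_{t_k+h})-P(x_{t_k})=h^HP'(X_k)\,\eta_k+P''h^Hd_k\,\eta_k^2 .
$$

Let $E_n(h)$ be the sum of these differences. Lemma 1 with $F(v)=v$ gives

$$
\|E_n(h)\|\le Ch^H\sqrt n+C\le Cn^{1/2-H}.
$$

For a deterministic sequence $\tau=(\tau_k)$ in $[0,1]$, put

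$$
V_n(\tau)=n^{\kappa-1}\sum_kP(x_{\tau_k})f(\xi_k).
$$

With $\tau^-_k=t_k$ and $\tau_k^+=t_{k+1}$, we then have

$$
\Lambda_n(I,P(x))-\frac{V_n(\tau^-)+V_n(\tau^+)}2
=c_pn^{\kappa-1}\Big(\tfrac12E_n(\tfrac1n)-n\int_0^{1/n}E_n(h)\,dh\Big)=O_{L^2}(n^{-H}). \tag{4}
$$

**Step 2: regression.** Write $x_u=x_{u,k}+\theta_k(u)\xi_k$ with $x_{u,k}\perp\xi_k$. The coefficient is

$$
\theta_k(u)=\mathbb E[x_u\xi_k]=\frac{n^H}{2}\Big(t_{k+1}^{2H}-t_k^{2H}+|u-t_k|^{2H}-|u-t_{k+1}|^{2H}\Big). \tag{5}
$$

Subadditivity of $r\mapsto r^{2H}$ gives $|\theta_k(u)|\le n^{-H}$. Now multiply the identity

$$
P(x_u)=P(x_{u,k})+\theta_k(u)P'(x_{u,k})\,\xi_k+\tfrac12P''\theta_k(u)^2\xi_k^2
$$

by $f(\xi_k)$, take $u=\tau_k$, and sum. We have $\mathbb E[Nf(N)]=0$ and $\mathbb E[N^2f(N)]=c_{p+2}-c_p=pc_p$. So Lemma 1, with $h=1/n$, applies to $F(v)=vf(v)$ and to $F(v)=v^2f(v)-pc_p$. It yields, uniformly in $\tau$,

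$$
V_n(\tau)=n^{\kappa-1}\sum_kP(x_{\tau_k,k})f(\xi_k)+B_n(\tau)+O_{L^2}(n^{-H}), \tag{6}
$$

where $B_n$ is the deterministic term

$$
B_n(\tau)=\frac{pc_p}{2}P''\,n^{\kappa-1}\sum_k\theta_k(\tau_k)^2 .
$$

The first term on the right of (6) is $O_{L^2}(n^{\kappa-1/2})$ by Lemma 1 with $F=f$, and $B_n(\tau)=O(n^{\kappa-2H})$. Together with (4), this proves the $L^2$ bound. The competition between these two orders is the transition at $H=1/4$.

By (5), $2n^H\theta_k(\tau_k^\pm)=(k+1)^{2H}-k^{2H}\pm1$. If $H\le1/4$, this tends to $\pm1$ as $k\to\infty$, and $\kappa=2H$. If $H>1/4$, then $\kappa<2H$. In both cases

$$
B_n(\tau^\pm)\to bP''|I| . \tag{7}
$$

**Step 3: freezing the weight.** Split $I$ into $m$ equal intervals $J$, with left endpoints $s_J$. Put $\tau_k^m=s_J$ for $t_k\in J$, so that

$$
V_n(\tau^m)=\sum_JP(x_{s_J})S_n(J).
$$

On $[0,1]$, the functions $t\mapsto t^{2H}$ and $t\mapsto|s-t|^{2H}$ have total variation at most $1$ and $2$. Hence (5) gives $\sum_k|\theta_k(s)|\le\frac32n^H$, and so $\sum_k\theta_k(s)^2\le\frac32$ for each fixed $s$. Thus $B_n(\tau^m)=O(mn^{\kappa-1})$, which tends to zero as $n\to\infty$.

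Orthogonal projection is a contraction, so $\|x_{u,k}\|\le1$ and $\|x_{u,k}-x_{s,k}\|\le|u-s|^H$. These variables are Gaussian, so Hölder's inequality gives

$$
\|P(x_{u,k})-P(x_{s,k})\|\le C|u-s|^H .
$$

Subtract (6) for $\tau^m$ from (6) for $\tau^\pm$, and apply Lemma 1 with these differences as the $Y_k$. By (4) and (7),

$$
\limsup_n\big\|\Lambda_n(I,P(x))-bP''|I|-V_n(\tau^m)\big\|\le Cm^{-H},
$$

with $C$ independent of $m$. By (2), $V_n(\tau^m)\Rightarrow a\sum_JP(x_{s_J})\int_JdW$, jointly in $(I,P)$. As $m\to\infty$, this limit tends to $a\int_IP(x_u)\,dW_u$ in probability. Now apply (A). ∎

## 5. Controlled weights

**Proposition 3.** *Let $z,z',z''$ be continuous processes, and set*

$$
P_s(v)=z_s+z'_s(v-x_s)+\tfrac12z''_s(v-x_s)^2 .
$$

*Suppose that, for some $\gamma>2H$ and some finite random variable $G\ge1$,*

$$
\big|z_t^{(i)}-P_s^{(i)}(x_t)\big|\le G\,(t-s)^{\gamma-iH},\qquad s<t,\quad i=0,1,2. \tag{8}
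$$

*Then, jointly in $I$,*

$$
\Lambda_n(I,z)\ \Rightarrow\ a\int_Iz_u\,dW_u+b\int_Iz''_u\,du .
$$

*Proof.* **Step 1: scaling.** Let $u<t$ be points of the grid $\{k/n\}$, and let $M=n(t-u)$. The process $v\mapsto(t-u)^{-H}(x_{u+(t-u)v}-x_u)$ is an fBm on $[0,1]$. Its normalised increments at mesh $1/M$ are the $\xi_k$ with $t_k\in[u,t)$. Therefore

$$
\Lambda_n\big([u,t),(x-x_u)^i\big)\ \overset{\text{law}}{=}\ (t-u)^{1+iH-\kappa}\,\Lambda_M\big([0,1),x^i\big),\qquad i=0,1,2, \tag{9}
$$

where $x^i$ is the $i$th power of $x$. By Proposition 2, the last factor is bounded in $L^2$ uniformly in $M$.

**Step 2: bisection.** Put $\delta=\gamma-\kappa>0$. For grid points $s<t$, let $R_{st}=\Lambda_n([s,t),z-P_s(x))$. We claim that

$$
\mathbb E\big[|R_{st}|/G\big]\le K(t-s)^{1+\delta}, \tag{10}
$$

with $K$ independent of $n,s,t$.

For a single cell, (8) gives $|R_{t_kt_{k+1}}|\le Gn^{-1-\delta}(|\xi_k|^p+c_p)$. So (10) holds there if $K\ge2c_p$.

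For grid points $s<u<t$, expand the polynomial $P_u-P_s$ at $x_u$ to get

$$
R_{st}-R_{su}-R_{ut}=\sum_{i=0}^2\frac{z_u^{(i)}-P_s^{(i)}(x_u)}{i!}\,\Lambda_n\big([u,t),(x-x_u)^i\big).
$$

By (8) and (9), the right side divided by $G$ has $L^1$ norm at most $C_0(t-s)^{1+\delta}$, for a constant $C_0$. If $[s,t)$ has at least two cells, choose $u$ so that both parts have length at most $\frac23(t-s)$. If (10) holds for both parts, then

$$
\mathbb E\big[|R_{st}|/G\big]\le\big((2/3)^\delta K+C_0\big)(t-s)^{1+\delta}.
$$

Take $K\ge2c_p$ so large that $(2/3)^\delta K+C_0\le K$. Induction on the number of cells proves (10).

**Step 3: the limit.** Split $I$ into $m$ equal intervals $J$ with left endpoints $s_J$. Rounding both endpoints of $J$ up to the grid does not change $\Lambda_n(J,\cdot)$. Put

$$
s_J^n=\lceil ns_J\rceil/n,\qquad A_n^m=\sum_J\Lambda_n\big(J,P_{s_J^n}(x)\big).
$$

By (10),

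$$
\limsup_n\mathbb E\big[|\Lambda_n(I,z)-A_n^m|/G\big]\le Km^{-\delta}.
$$

Since $G$ is finite, Markov's inequality gives the last hypothesis of (A).

The variable $A_n^m$ is a linear combination of the $\Lambda_n(J,x^i)$, $i=0,1,2$. Its random coefficients converge almost surely as $n\to\infty$, by continuity. Proposition 2 therefore gives, jointly in $I$,

$$
A_n^m\ \Rightarrow\ \sum_J\Big(a\int_JP_{s_J}(x_u)\,dW_u+b\,z''_{s_J}|J|\Big).
$$

For $u\in J$ we have $|P_{s_J}(x_u)-z_u|\le Gm^{-\gamma}$, and $z''$ is continuous. So the right side tends in probability to the asserted limit as $m\to\infty$. Now apply (A). ∎

## 6. Proof of the theorem

Since $x$ is $\alpha$-Hölder for every $\alpha<H$, truncating (1) shows that we may take $\ell=4$. Since $p\ge2$, the function $\phi''$ is locally Hölder of some order $\lambda\in(0,1]$. Choose $\alpha<H$ so close to $H$ that

$$
\gamma:=(2+\lambda)\alpha>2H+p(H-\alpha). \tag{11}
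$$

Note that $\gamma\le3\alpha$. Define the continuous processes

$$
z=\phi(y'),\qquad z'=\phi'(y')y'',\qquad z''=\phi''(y')(y'')^2+\phi'(y')y''',
$$

$$
w=\tfrac18\phi''(y')(y'')^2+\tfrac1{12}\phi'(y')y''' .
$$

For $s<t$, write $h=t-s$ and $X=x_t-x_s=O(h^\alpha)$. All $O$-terms in this section are pathwise, with finite random constants.

**Step 1: $z$ satisfies (8).** By (1),

$$
y'_t-y'_s=y''_sX+\tfrac12y'''_sX^2+O(h^{3\alpha}),\qquad y''_t-y''_s=y'''_sX+O(h^{2\alpha}),\qquad y'''_t-y'''_s=O(h^\alpha).
$$

Taylor's formula for $\phi,\phi',\phi''$ at $y'_s$ gives

$$
z_t=z_s+z'_sX+\tfrac12z''_sX^2+O(h^\gamma), \tag{12}
$$

$$
\phi'(y'_t)=\phi'(y'_s)+\phi''(y'_s)y''_sX+O(h^{\gamma-\alpha}),\qquad \phi''(y'_t)=\phi''(y'_s)+O(h^{\gamma-2\alpha}).
$$

Multiplying out, we get $z'_t=z'_s+z''_sX+O(h^{\gamma-\alpha})$ and $z''_t=z''_s+O(h^{\gamma-2\alpha})$. As $\alpha<H$, these two relations and (12) imply (8).

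**Step 2: the trapezoidal expansion.** By (1),

$$
y_t-y_s=XQ+O(h^{4\alpha}),\qquad Q=y'_s+\tfrac12y''_sX+\tfrac16y'''_sX^2 .
$$

The mean value theorem gives $|y_t-y_s|^p=|X|^p\phi(Q)+O(h^{(p+3)\alpha})$. By Taylor's formula and then (12),

$$
\begin{aligned}
\phi(Q)&=z_s+\tfrac12z'_sX+\Big(\tfrac18\phi''(y'_s)(y''_s)^2+\tfrac16\phi'(y'_s)y'''_s\Big)X^2+O(h^\gamma)\\
&=\frac{z_s+z_t}{2}-w_sX^2+O(h^\gamma).
\end{aligned}
$$

Hence

$$
|y_t-y_s|^p=\frac{z_s+z_t}{2}\,|X|^p-w_s|X|^{p+2}+O(h^{p\alpha+\gamma}). \tag{13}
$$

**Step 3: summation.** Summing (13) over the cells gives

$$
n^\kappa U^n_t=\Lambda_n([0,t),z)-n^{\kappa-2H}\cdot\frac1n\sum_{t_k<t}w_{t_k}|\xi_k|^{p+2}+O\big(n^{\kappa+p(H-\alpha)-\gamma}\big)+O(n^{\kappa-1}). \tag{14}
$$

The last error accounts for the integral of $z$ from $t$ to $\lceil nt\rceil/n$. Both errors tend to zero almost surely, the first by (11).

The Breuer–Major theorem with exponent $p+2$ implies that $\frac1n\sum_{t_k\in J}|\xi_k|^{p+2}\to c_{p+2}|J|$ in probability for every interval $J$. Approximating the continuous process $w$ uniformly by step processes, we obtain

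$$
\frac1n\sum_{t_k<t}w_{t_k}|\xi_k|^{p+2}\to(p+1)c_p\int_0^tw_u\,du\quad\text{in probability}.
$$

Also $n^{\kappa-2H}\to\mathbf 1_{\{H\le1/4\}}$. Thus (14) and Proposition 3 give, jointly in $t$,

$$
n^\kappa U_t^n\ \Rightarrow\ a\int_0^t\phi(y'_u)\,dW_u+\mathbf 1_{\{H\le1/4\}}\;c_p\int_0^t\Big(\frac p8z''_u-(p+1)w_u\Big)du .
$$

Finally,

$$
\frac p8z''-(p+1)w=-\frac18\phi''(y')(y'')^2+\frac{p-2}{24}\phi'(y')y''',
$$

so the second term of the limit is $\mathbf 1_{\{H\le1/4\}}D_t$. This proves parts 1 and 2. If $H<1/4$, then $a=0$ and the limit $D_t$ is $\mathcal F$-measurable, so the convergence holds in probability. This proves part 3. ∎

## References

[Bi] P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.

[BM] P. Breuer and P. Major, Central limit theorems for non-linear functionals of Gaussian fields, *J. Multivariate Anal.* 13 (1983), 425–441.

[CNW] J. M. Corcuera, D. Nualart and J. H. C. Woerner, Power variation of some integral fractional processes, *Bernoulli* 12 (2006), 713–735.

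[Da] A. M. Davie, Differential equations driven by rough paths: an approach via discrete approximation, *Appl. Math. Res. Express* (2007), abm009.

[Gu] M. Gubinelli, Controlling rough paths, *J. Funct. Anal.* 216 (2004), 86–140.

[Li] Y. Liu, Limit theorems for compensated weighted sums and application to numerical approximations, arXiv:2401.16338.

[LT] Y. Liu and S. Tindel, Discrete rough paths and limit theorems, *Ann. Inst. H. Poincaré Probab. Statist.* 56 (2020); arXiv:1707.01783.

[LW] Y. Liu and X. Wang, Power variations and limit theorems for stochastic processes controlled by fractional Brownian motions, *Electron. J. Probab.* 29 (2024), no. 115, 1–26. Statements and numbering are quoted from arXiv:2309.03629.

[No] I. Nourdin, Asymptotic behavior of weighted quadratic and cubic variations of fractional Brownian motion, *Ann. Probab.* 36 (2008); arXiv:0705.0570.

[NN] I. Nourdin and D. Nualart, Central limit theorems for multiple Skorohod integrals, *J. Theoret. Probab.* 23 (2010); arXiv:0707.3448.

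[NNT] I. Nourdin, D. Nualart and C. A. Tudor, Central and non-central limit theorems for weighted power variations of fractional Brownian motion, *Ann. Inst. H. Poincaré Probab. Statist.* 46 (2010), 1055–1079.

[NP] I. Nourdin and G. Peccati, *Normal Approximations with Malliavin Calculus*, Cambridge University Press, 2012.

[NR] I. Nourdin and A. Réveillac, Asymptotic behavior of weighted quadratic variations of fractional Brownian motion: the critical case $H=1/4$, *Ann. Probab.* 37 (2009); arXiv:0802.3307.

[NZ] D. Nualart and R. Zeineddine, Symmetric weighted odd-power variations of fractional Brownian motion and applications, arXiv:1711.04085.
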